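\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\p{\partial}
\def\mb{\mathbb}
\def\mc{\mathcal}
\def\mf{\mathfrak}
\def\wh{\widehat}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A generalized Frankel theorem for complex Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we extend Mok's classification of compact K\"ahler manifolds with nonnegative holomorphic bisectional curvature to complex Finsler metrics. Let $M$ be a compact K\"ahler manifold such that $\mc{O}_{P(T^*M)}(1)$ has a smooth metric whose curvature is semipositive, and positive along the fibers. Assume that, over one point of $M$, the torsion vanishes on the null spaces of the curvature. We prove that the universal cover of $M$ is the product of a Euclidean space and a compact Hermitian symmetric space, and that $M$ carries a K\"ahler metric with nonnegative holomorphic bisectional curvature. As applications, we prove the generalized Frankel conjecture for strongly convex K\"ahler-Finsler metrics, and we give a curvature characterization of hyperquadrics with no condition on the torsion.
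\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

By Siu and Yau's solution of the Frankel conjecture \cite{SY}, positive holomorphic bisectional curvature singles out $\mb{P}^n$ among compact K\"ahler manifolds. This theorem has two classical strengthenings. Mok \cite{Mok} allowed the curvature to be nonnegative, and showed that the universal cover is then the product of a Euclidean space and a compact Hermitian symmetric space. Mori \cite{Mori} kept strict positivity but dispensed with the K\"ahler metric: it is enough that $\mc{O}_{P(T^*M)}(1)$ has a metric of positive curvature. Such a metric is a complex Finsler metric on $T^*M$ \cite{Ko}. It is natural to look for a theorem containing both results, that is, for a classification under a \emph{semipositive Finsler} metric.

One way to such a theorem would be to improve a Finsler metric to a Hermitian or K\"ahler one without losing the sign of the curvature. With this aim, Wan \cite{Wan} introduced a flow over the projective bundle and found a condition under which it preserves semipositivity. For general vector bundles no such improvement exists, since Du and Xie \cite{DX} have disproved the Griffiths conjecture \cite{Gri}. The tangent bundle is special because $P(T^*M)$ is a contact manifold. We will use the contact structure, in place of a flow, to pass from a Finsler metric to a K\"ahler metric.

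Let $M$ be a connected compact complex manifold of dimension $n$, and let $G$ be a strongly pseudoconvex complex Finsler metric on $T^*M$ (see Definition \ref{defn1}). The curvature of the induced metric on $\mc{O}_{P(T^*M)}(1)$ splits as
\begin{align*}
\sqrt{-1}\p\bar{\p}\log G=-\Psi+\omega_{FS}(G),
\end{align*}
where the Kobayashi curvature $\Psi$ is horizontal and $\omega_{FS}(G)$ is positive along the fibers. At a nonzero covector $\xi\in T_x^*M$, we regard $\Psi_\xi$ as a Hermitian form on $T_xM$. The \emph{torsion} of $G$ at $\xi$ is the $2$-form
\begin{align*}
\tau_\xi(u,v):=\sigma(u^H,v^H),\qquad u,v\in T_xM,
\end{align*}
where $\sigma$ is the holomorphic symplectic form of $T^*M$ and $u^H,v^H$ are the horizontal lifts. If $G$ comes from a Hermitian metric, then $\tau_\xi$ is, up to sign, the Chern torsion paired with $\xi$.

\begin{defn}
We say that $G$ satisfies the \emph{null torsion assumption} at $x\in M$ if $\tau_\xi(u,v)=0$ for all $0\neq \xi\in T_x^*M$ and all $u,v\in\ker\Psi_\xi$.
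\end{defn}

Our main result is the following.

\begin{thm}[=Theorem \ref{main}]\label{thm0}
For a compact K\"ahler manifold $M$, the following are equivalent.
\begin{enumerate}
\item There is a strongly pseudoconvex complex Finsler metric $G$ on $T^*M$ with $\sqrt{-1}\p\bar{\p}\log G\geq 0$ which satisfies the null torsion assumption at some point of $M$.
\item There is a K\"ahler metric on $M$ whose universal cover is holomorphically isometric to $\mb{C}^k\times N$, where $N$ is a Hermitian symmetric space of compact type.
\end{enumerate}
In particular, (1) implies that $M$ has a K\"ahler metric with nonnegative holomorphic bisectional curvature.
\end{thm}

In Mok's setting the torsion is zero, and in Mori's setting the null spaces are zero. So Theorem \ref{thm0} contains both classifications. (Mori theory is used in the proof, while Mok's theorem is not.) Unlike the K\"ahler condition, the hypothesis is very flexible. It is preserved when one adds to $G$ any other semipositive Finsler metric, because the null spaces can only shrink.

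We give two applications. The first one is the generalized Frankel conjecture for K\"ahler-Finsler metrics on $TM$ in the sense of \cite{AP}. The case of positive curvature is due to Feng, Liu and Wan \cite{FLW}.

\begin{thm}[=Theorem \ref{KF}]\label{thm0.2}
If a compact K\"ahler manifold $M$ admits a strongly convex K\"ahler-Finsler metric with nonnegative holomorphic bisectional curvature, then its universal cover is biholomorphic to $\mb{C}^k\times N$, where $N$ is a Hermitian symmetric space of compact type.
\end{thm}

For the second one, note that a $2$-form vanishes on every line. This leads to a statement in which the torsion does not appear. It may be compared with Siu's characterization of hyperquadrics by K\"ahler metrics \cite{Siu}.

\begin{cor}[=Corollary \ref{quadric}]\label{cor0}
Let $M$ be a compact K\"ahler manifold of dimension $n\geq 2$. Suppose that $\mc{O}_{P(T^*M)}(1)$ has a smooth metric whose curvature is semipositive, and positive along the fibers. If the curvature has at most one zero eigenvalue at each point of some fiber, then $M$ is biholomorphic to $\mb{P}^n$ or to the hyperquadric $Q^n$.
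\end{cor}

The main case of Theorem \ref{thm0} is that of a Fano manifold of Picard number one, where we have to construct vector fields. The Taylor coefficients of $G$ give formal contact vector fields on $P(T^*M)$ which preserve the loci swept out by rational curves of degree zero. Using them, we find a smooth subvariety $\Sigma\subset P(T^*M)$, mapping onto $M$, on which the formal symmetries of these loci are transitive. A tangency estimate then shows that the rational curves of least degree leaving a characteristic leaf of $\Sigma$ transversally fill an open subset of $M$. Their velocities are the required vector fields.

\begin{rem}
(1) The null torsion assumption cannot be dropped, since every rational homogeneous manifold has a Griffiths semipositive Hermitian metric. Without the assumption one expects $N$ to be rational homogeneous. This would follow from the Campana-Peternell conjecture \cite{CP}, which is known up to dimension six (see \cite{MOSWW, OA6}); its Hermitian form is stated by Ustinovskiy in \cite{Us}. We do not prove this stronger statement. Nor do we extend the part of Mok's theorem which says that the given metric is itself symmetric on the factors of higher rank.

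(2) Several ingredients have antecedents. The loci in Lemma \ref{dual} are total dual varieties of rational tangents, studied from the symplectic point of view in \cite{HR, MOSWW}. The construction of $\Sigma$ is modelled on isosingular loci \cite{Eph} and on Gromov's orbits of infinitesimal isometries \cite{Gro}. Proposition \ref{zak} (2) is in the spirit of Zak's theorem on tangencies \cite{Zak}. A two-point tensor like (\ref{defv}), the cancellation of its poles, and the constancy of its trivial components along rational curves appear, for conics on contact Fano manifolds, in the solutions of the LeBrun-Salamon conjecture by OpenAI \cite{OA} and by Hu, Liu and Wan \cite{HLW}. We do not use the results of these two papers.
\end{rem}

The paper has three sections. Section \ref{sec1} collects what we need about Finsler metrics on cotangent bundles and about rational curves. In Section \ref{sec2} we study the contact symmetries of $P(T^*M)$ and prove Theorem \ref{thm0}. Theorem \ref{thm0.2} and Corollary \ref{cor0} are proved in Section \ref{sec3}.

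\section{Preliminaries}\label{sec1}

This section sets up the notation and records some facts on Finsler metrics and rational curves. General references are \cite{AP, FP, Ko, Kol, Wan}.

\subsection{Finsler metrics on the cotangent bundle}

Let $\wh{Z}$ be the complement of the zero section in $T^*M$, and let $Z=\wh{Z}/\mb{C}^*=P(T^*M)$. Both projections to $M$ are denoted by $p$. For $Y\subset Z$, we write $\wh{Y}$ for its preimage in $\wh{Z}$, and $Y_x$, $\wh{Y}_x$ for the fibers over $x\in M$. In canonical coordinates $(w^k)=(z^\alpha;\xi_\alpha)$, set
\begin{align*}
\theta=\xi_\alpha dz^\alpha,\qquad \sigma=d\theta,\qquad R=\xi_\alpha\frac{\p}{\p \xi_\alpha}.
\end{align*}
The form $\theta$ defines the contact structure of $Z$. A vertical vector $a$ is the same thing as a covector, and
\begin{align}\label{vert}
\sigma(a,w)=a(p_*w),\qquad i_R\sigma=\theta.
\end{align}
The symbol $\perp$ always refers to $\sigma$. For a smooth function $h$, define the $(1,0)$-vector field $X_h$ by $\sigma(\cdot,X_h)=\p h$, and put $\{h,h'\}=\sigma(X_h,X_{h'})$. The holomorphic contact vector fields on $Z$ are the projections of the fields $X_h$ with $h$ holomorphic and $Rh=h$. The same holds for formal power series.

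\begin{defn}[\cite{Ko}]\label{defn1}
A \emph{strongly pseudoconvex complex Finsler metric} on $T^*M$ is a smooth function $G:\wh{Z}\to(0,\infty)$ with $G(\lambda\xi)=|\lambda|^2G(\xi)$ whose Levi form is positive definite on vertical vectors.
\end{defn}

Denote the Levi form of $G$ by $\mc{L}$. The horizontal space is the $\mc{L}$-orthogonal complement of the vertical space. Homogeneity gives $\mc{L}(u,\bar{R})=\p G(u)$, so $\p G$ vanishes on horizontal vectors, and $\mc{L}=-G\Psi$ on them. Hence $\sqrt{-1}\p\bar{\p}\log G\geq0$ if and only if $G$ is plurisubharmonic. We then call $G$ \emph{semipositive}; in this case $TM$ is nef. For semipositive $G$, put
\begin{align*}
\mc{N}_\xi=\ker\mc{L}_\xi,\qquad \mc{D}_\xi=\mc{N}_\xi^\perp .
\end{align*}
The space $\mc{N}_\xi$ is the horizontal lift of $\ker\Psi_\xi$. So the null torsion assumption at $x$ says that $\mc{N}_\xi$ is isotropic for every $\xi\in\wh{Z}_x$.

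\begin{lemma}\label{basic}
Let $G$ be semipositive.
\begin{enumerate}
\item If $\phi$ is a holomorphic map from a complex manifold to $\wh{Z}$ and $G\circ\phi$ is constant, then $d\phi$ takes values in $\mc{N}$. This applies whenever the source is compact and connected.
\item The space $\mc{D}_\xi$ is spanned by the vectors $X_{G_{\bar{k}}}(\xi)$, where $G_{\bar{k}}=\p G/\p\bar{w}^k$, and $p_*\mc{D}_\xi=T_{p(\xi)}M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $\phi^*\mc{L}=0$, and a vector of length zero for a semipositive form lies in its kernel. A plurisubharmonic function on a compact connected manifold is constant. For (2), we have $\sigma(u,X_{G_{\bar{k}}})=\mc{L}(u,\p/\p\bar{w}^k)$, which gives the first claim. The vertical space $\mc{V}$ is Lagrangian and $\mc{N}\cap\mc{V}=0$, so $\mc{D}+\mc{V}$ is the whole tangent space.
\end{proof}

\begin{defn}
An irreducible closed subvariety $E\subset Z$ is \emph{admissible} if $(T_\xi\wh{E})^\perp\subset\mc{N}_\xi$, or equivalently $\mc{D}_\xi\subset T_\xi\wh{E}$, for general $\xi\in\wh{E}$.
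\end{defn}

We will also use the structure theorem of Demailly, Peternell and Schneider.

\begin{thm}[\cite{DPS, SW}]\label{DPS}
A compact K\"ahler manifold with nef tangent bundle has a finite \'etale cover whose Albanese map is a smooth fibration with Fano fibers. On a Fano manifold with nef tangent bundle, the contraction of any face of the cone of curves is a smooth morphism onto a manifold.
\end{thm}

\subsection{Rational curves}

In this subsection, $M$ is a Fano manifold of Picard number one with nef tangent bundle. Degrees are taken with respect to $-K_M$.

For a vector bundle $V$ on $\mb{P}^1$, let $V^{>0}\subset V^{\geq0}$ be the sums of the summands of positive and of nonnegative degree. For a nonconstant $f:\mb{P}^1\to M$, the bundle $f^*TM$ is globally generated. Put
\begin{align*}
P_f=(f^*TM)^{>0},\qquad N_f=H^0(\mb{P}^1,f^*T^*M).
\end{align*}
Evaluation at $t$ identifies $N_f$ with the annihilator of the fiber $P_{f,t}$. A nonzero $\eta\in N_f$ vanishes nowhere, and we also regard it as a rational curve in $\wh{Z}$. Since $\mb{P}^1$ has no holomorphic $1$-forms, $\eta(f')=0$.

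The scheme $\Hom(\mb{P}^1,M)$ is smooth. Let $H$ be one of its components consisting of nonconstant maps, and let $H_x=\{f\in H: f(0)=x\}$. Let $H^\circ\subset H$ be the open set on which $\dim N_f$ takes its least value $q_H$.

Let $\overline{\mc{M}}$ be the component of the stack of two-pointed stable maps of genus zero containing $(f;0,\infty)$, $f\in H$. We have $H^1(C,f^*TM(-c))=0$ for every such stable map $f:C\to M$ and every smooth point $c\in C$. The following consequences are standard \cite{FP}. The stack $\overline{\mc{M}}$ is smooth and proper, with projective coarse space. The evaluation maps $\ev_1,\ev_2$ are smooth. The boundary is a relative normal crossing divisor for each of them, with the smoothing parameters of the nodes as local equations. As $M$ is simply connected, the fibers of $\ev_1$ are connected. Hence every $H_x$ is irreducible, with dense image in $\ev_1^{-1}(x)$.

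\begin{lemma}\label{chain}
\begin{enumerate}
\item $H^\circ$ meets $H_x$ for every $x\in M$.
\item Let $O\subset M$ be a nonempty closed subvariety containing $f(\mb{P}^1)$ whenever $f\in H$ and $f(0)\in O$. Then $O=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The stack $C_k=\overline{\mc{M}}\times_M\cdots\times_M\overline{\mc{M}}$ of chains of length $k$ is smooth and proper over $M$ by the first evaluation. Let $e$ be the last evaluation, and let $Y_k(x)$ be the image under $e$ of the fiber $C_{k,x}$. Fix an ample class $\omega$ on the coarse space. Then $\dim Y_k(x)$ is the largest $j$ such that
\begin{align*}
\int_{C_{k,x}}e^*c_1(M)^j\cdot\omega^{\dim C_{k,x}-j}\neq0,
\end{align*}
so it does not depend on $x$. By generic smoothness, $\dim Y_1(x)=n-\min_{f\in H_x}\dim N_f$. This proves (1). Since the Picard number is one, $Y_k(x)=M$ for general $x$ and large $k$ \cite[IV.4.13, IV.4.14]{Kol}, and therefore for all $x$. If $x\in O$, then $Y_k(x)\subset O$, which proves (2).
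\end{proof}

Suppose that $q_H>0$. By cohomology and base change,
\begin{align*}
\wh{H}=\{\eta\in\Hom(\mb{P}^1,\wh{Z}): p\circ\eta\in H^\circ\}
\end{align*}
is, as a scheme, the complement of the zero section in a vector bundle over $H^\circ$. So it is smooth and irreducible, with tangent spaces $H^0(\eta^*T\wh{Z})$. Let $E_H\subset Z$ be the closure of the set of points $[\eta(0)]$, $\eta\in\wh{H}$.

\begin{lemma}\label{dual}
\begin{enumerate}
\item For general $\eta\in\wh{H}$, the velocity $\eta'(0)$ lies in $(T_{\eta(0)}\wh{E}_H)^\perp$.
\item If a holomorphic function $h$ on an open subset of $\wh{Z}$ is locally constant along all curves $\eta\in\wh{H}$, then $X_h$ is tangent to $\wh{E}_H$.
\item $E_H$ is admissible for every semipositive $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eta$ general and put $V=\eta^*T\wh{Z}$. By generic smoothness, $T_{\eta(0)}\wh{E}_H=V^{\geq0}_0$. Since $\sigma$ identifies $V$ with its dual, the orthogonal space is $V^{>0}_0$. It contains $\eta'(0)$, because $T\mb{P}^1=\mc{O}(2)$. This proves (1).

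Fix a small $t_0\neq0$. Any $w\in V^{>0}_0$ is the value of a section of $V$ vanishing at $t_0$. Near $\eta$ the splitting type of $V$ is constant, so the evaluation at $t_0$ has constant rank. Hence there is a holomorphic arc $\eta_s$ in $\wh{H}$ with $\eta_0=\eta$, $\eta_s(t_0)=\eta(t_0)$ and $\p_s\eta_s(0)|_{s=0}=w$. Then $h(\eta_s(0))$ and $G(\eta_s(0))$ do not depend on $s$. Thus $dh(w)=0$ and $w\in\mc{N}$, which gives (2) and (3).
\end{proof}

Let $H_1$ be a component of least degree. For general $x$, the closure $\mc{C}_x\subset P(T_xM)$ of the set of directions $[f'(0)]$, $f\in (H_1)_x$, is the \emph{variety of minimal rational tangents}. In our situation it is irreducible. We recall the Cartan-Fubini type extension theorem of Hwang and Mok.

\begin{thm}[\cite{HM1, HM2}]\label{CF}
Let $M$ be a Fano manifold of Picard number one whose variety of minimal rational tangents at a general point is irreducible and not a linear subspace. Let $\phi$ be a biholomorphism between connected open subsets of $M$ such that $d\phi(\mc{C}_x)=\mc{C}_{\phi(x)}$ for general $x$. Then $\phi$ extends to an automorphism of $M$.
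\end{thm}

\begin{cor}\label{extend}
Assume that $M\not\cong\mb{P}^n$. Let $V$ be a holomorphic vector field on a connected open set $U\subset M$. Suppose that $\eta(V)$ is locally constant on $g^{-1}(U)$ for every rational curve $g$ and every $\eta\in N_g$. Then $V$ extends to a holomorphic vector field on $M$.
\end{cor}
\begin{proof}
Put $q=q_{H_1}$. If $q=0$, then all rational curves have degree at least $n+1$, and $M\cong\mb{P}^n$ by \cite{CMSB}. So $q>0$. For general $f\in H_1$, the tangent space at $f'(0)$ of the cone over $\mc{C}_x$ is $P_{f,0}$. Hence the general fiber of $E_{H_1}$ is the dual variety of $\mc{C}_x$.

If $\mc{C}_x$ were linear, then $E_{H_1}$ would define a saturated subsheaf of $\Omega^1_M$ of rank $q$. A general $f\in H_1$ avoids the set of codimension at least two where this subsheaf is not a subbundle, and pulls it back to $N_f\otimes\mc{O}$. Its determinant would therefore be trivial. This is impossible, since $H^0(M,\Omega_M^q)=0$. So Theorem \ref{CF} applies.

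The lift of $V$ to $T^*U$ is the Hamiltonian field of the function $\xi\mapsto\xi(V)$. By Lemma \ref{dual} (2), its flow preserves $\wh{E}_{H_1}$. By biduality, the flow of $V$ preserves the varieties $\mc{C}_x$, so it extends to automorphisms $\phi_s$ of $M$ for small $s$. Evaluation at finitely many suitable points near a general point of $U$ embeds the algebraic group $\Aut(M)$ in a power of $M$. Hence $\phi_s$ is holomorphic in $s$, and $\p_s\phi_s|_{s=0}$ extends $V$.
\end{proof}

\section{Contact symmetries of the projective bundle}\label{sec2}

Until Theorem \ref{main}, $M$ is a Fano manifold and $G$ is a semipositive strongly pseudoconvex complex Finsler metric on $T^*M$.

\subsection{Invariant subvarieties}

Fix a finite, possibly empty, collection of admissible subvarieties $E_1,\dots,E_l\subset Z$. For $z\in Z$, let $\mf{g}_z$ be the space of formal contact vector fields at $z$ which preserve the completed ideals of all the $E_j$. These fields need not vanish at $z$.

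\begin{lemma}\label{formal}
For $z=[\xi]$, the values at $z$ of the elements of $\mf{g}_z$ contain the image of $\mc{D}_\xi$ in $T_zZ$.
\end{lemma}
\begin{proof}
By the holomorphic part of a smooth function at $\xi$ we mean the part of its Taylor series containing no $\bar{w}$. Let $h$ be the holomorphic part of $G_{\bar{k}}$. From $RG=G$ we get $Rh=h$, so $X_h$ defines a formal contact field at $z$. Moreover $X_h(\xi)=X_{G_{\bar{k}}}(\xi)$.

Let $\phi$ be a local holomorphic function vanishing on $\wh{E}_j$. By admissibility and continuity, the smooth function $X_{G_{\bar{k}}}\phi$ vanishes on $\wh{E}_j$. Its holomorphic part is $X_h\phi$, which therefore vanishes on every holomorphic arc in $\wh{E}_j$ through $\xi$. By Artin approximation it vanishes on every formal arc, so it lies in the completed ideal of $\wh{E}_j$. We conclude by Lemma \ref{basic} (2).
\end{proof}

We call a Zariski closed set $Y\subset Z$ \emph{invariant} if $\mf{g}_z$ preserves the completed ideal of $Y$ for every $z\in Y$. In characteristic zero, a derivation of a noetherian ring which preserves an ideal also preserves its minimal primes \cite{Sei}. So the zero set of a coherent ideal whose completions are all preserved is invariant. In particular, intersections, irreducible components and singular loci of invariant sets are invariant.

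\begin{lemma}\label{equi}
If $Y$ is invariant, irreducible and nonempty, then $Y_x$ is nonempty of dimension $\dim Y-n$ for every $x\in M$. If $Y'\subset Y$ are any two invariant sets with $Y'_{x}=Y_{x}$ for one point $x$, then $Y'=Y$.
\end{lemma}
\begin{proof}
Stratify $Y$ by its iterated singular loci. By Lemma \ref{formal} and Lemma \ref{basic} (2), every stratum is submersive over $M$. So $\dim Y_x\leq\dim Y-n$, and the proper map $Y\to M$ is surjective. The reverse inequality then holds by the theorem on fiber dimensions. For the second claim, suppose that a component $Y_1$ of $Y$ is not contained in $Y'$. Then $Y_1\cap Y'$ is invariant and of smaller dimension, so it cannot contain $(Y_1)_x$.
\end{proof}

Since $Z$ itself is invariant, there is a minimal nonempty invariant set $\Sigma$.

\begin{prop}\label{stratum}
The set $\Sigma$ is smooth and irreducible, and $\Sigma\to M$ is a surjective submersion. For every $z\in\Sigma$, the values of the elements of $\mf{g}_z$ fill $T_z\Sigma$. Moreover
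\begin{align*}
\mc{T}:=(T\wh{\Sigma})^\perp\subset\mc{N}.
\end{align*}
If $G$ satisfies the null torsion assumption at some point, then $\mc{T}\subset T\wh{\Sigma}$.
\end{prop}
\begin{proof}
Smoothness and irreducibility follow from minimality. Lemma \ref{formal} gives $\mc{D}\subset T\wh{\Sigma}$. Hence $\Sigma\to M$ is a submersion and $\mc{T}\subset\mc{N}$.

Let $I$ be the ideal of $\wh{\Sigma}$. The locus where $\mc{T}\subset T\wh{\Sigma}$ is defined by the ideal generated by $I$ and $\{I,I\}$, so it is invariant by the Jacobi identity. If the null torsion assumption holds at $x$, this locus contains $\wh{\Sigma}_x$. By minimality it is then all of $\wh{\Sigma}$.

It remains to prove transitivity. For $k\geq1$, let $A$ be the ring of power series in $\dim Z$ variables modulo $\mf{m}^{k+1}$, and let $B$ be the module of formal $1$-forms modulo $\mf{m}^k$. A \emph{frame} at $z$ is an isomorphism $\mc{O}_{Z,z}/\mf{m}_z^{k+1}\to A$. The frames at points of $\Sigma$ form a principal $\Aut(A)$-bundle $J\to\Sigma$. Taylor expansion in a frame sends a local function $\phi$ on $Z$ to a section $j\phi$ of $A\otimes\mc{O}_J$, and a local $1$-form to a section of $B\otimes\mc{O}_J$. Let $\mc{S}_i\subset A\otimes\mc{O}_J$, $1\leq i\leq l$, be the ideal generated by the expansions of the equations of $E_i$. Let $\mc{S}_0\subset B\otimes\mc{O}_J$ be the $A\otimes\mc{O}_J$-submodule generated by the expansion of a local contact form $\vartheta$.

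An element $v\in\mf{g}_z$, $z\in\Sigma$, has a natural lift $\tilde{v}$ to the completion of $J$ at any frame over $z$, with
\begin{align*}
\tilde{v}(j\phi)=j(v\phi),\qquad \tilde{v}(j\vartheta)=j(L_v\vartheta).
\end{align*}
So $\tilde{v}$ preserves each $\mc{S}_i$, and hence the Fitting ideals of the quotient $\mc{O}_J$-modules. These ideals are also $\Aut(A)$-invariant, so their zero sets are the preimages of invariant subsets of $\Sigma$. By minimality, the quotients have constant rank. Thus the $\mc{S}_i$ are subbundles, and they define an equivariant morphism $\Phi$ from $J$ to a product of Grassmannians. Functions pulled back by $\Phi$ are annihilated by all the lifts $\tilde{v}$. For the same reason as before, the preimage under $\Phi$ of the closure of an $\Aut(A)$-orbit is empty or all of $J$. Therefore $\Phi(J)$ is a single orbit.

It follows that every $w\in T_z\Sigma$ lifts to a tangent vector of $J$ lying in $\ker d\Phi$. Such a vector is the $k$-jet of a vector field $v$ on $Z$ with $v(z)=w$ and
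\begin{align*}
v(I_{E_i})\subset I_{E_i}+\mf{m}_z^{k+1},\qquad L_v\vartheta\in\mc{O}\cdot\vartheta+\mf{m}_z^k\Omega^1_Z .
\end{align*}
As $k$ varies, these jets form an inverse system of nonempty finite-dimensional affine spaces. Its limit is nonempty, and consists of elements of $\mf{g}_z$ with value $w$.
\end{proof}

\subsection{A tangency estimate}

In this subsection and the next one, $M$ has Picard number one. Since $M$ is rationally connected \cite{Kol}, there is a rational curve $f_0$ with $f_0^*TM$ ample. We take as $E_1,\dots,E_l$ the varieties $E_H$ for all components $H$ of degree at most $\deg f_0$ with $q_H>0$. They are admissible by Lemma \ref{dual}. Let $\Sigma$ be as above.

\begin{lemma}\label{estimate}
Let $H$ be a component of degree at most $\deg f_0$. Let $f_s\in H^\circ$, $\eta_s\in N_{f_s}$ and $\xi_s\in\wh{\Sigma}_{f_s(0)}$ depend holomorphically on $s$ near $0\in\mb{C}$, and let $a\geq1$. Then
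\begin{align*}
\xi_s-\eta_s(0)=O(s^a)\quad\Longrightarrow\quad \xi_s(f_s'(0))=O(s^{a+1}).
\end{align*}
\end{lemma}
\begin{proof}
We have $\eta_0(0)=\xi_0\neq0$, so $q_H>0$ and $\eta_s\in\wh{H}$. We identify the tangent spaces of $\wh{Z}$ near $\xi_0$ by canonical coordinates, in which $\sigma$ is constant. Put $u_s=\eta_s'(0)$, so that $p_*u_s=f_s'(0)$.

Let $X$ be either $R$ or the Hamiltonian lift of an element of $\mf{g}_{[\xi_0]}$. In both cases $X$ is tangent to $\wh{E}_H$. By Lemma \ref{dual} (1), the covector $\sigma(\eta'(0),\cdot)$ becomes a combination of differentials of equations of $\wh{E}_H$, with regular coefficients, after multiplication by a nonzero regular function near $\eta_0\in\wh{H}$. The completed local ring of $\wh{H}$ is a domain. Hence $\sigma(\eta'(0),X(\eta(0)))=0$ as a formal function at $\eta_0$. Restricting to the arc $\eta_s$ and using the hypothesis, we get
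\begin{align*}
\sigma(u_s,X(\xi_s))=O(s^a).
\end{align*}
By Proposition \ref{stratum}, the fields $X$ generate the completed tangent sheaf of $\wh{\Sigma}$ at $\xi_0$. So $\p_s\xi_s$ is a combination of the $X(\xi_s)$ with coefficients in $\mb{C}[[s]]$, and
\begin{align}\label{2.1}
\sigma(u_s,\p_s\xi_s)=O(s^a).
\end{align}
On the other hand, $\sigma(\eta_s'(t),\p_s\eta_s(t))dt$ is a holomorphic $1$-form on $\mb{P}^1$, so
\begin{align}\label{2.2}
\sigma(u_s,\p_s\eta_s(0))=0.
\end{align}
Put $\delta_s=\xi_s-\eta_s(0)$. The vector $\p_s\delta_s$ is vertical. By (\ref{vert}), (\ref{2.1}) and (\ref{2.2}), we have $(\p_s\delta_s)(f_s'(0))=O(s^a)$. Since also $\delta_s=O(s^a)$, the derivative of $\delta_s(f_s'(0))=\xi_s(f_s'(0))$ is $O(s^a)$. This function vanishes at $s=0$, and the lemma follows.
\end{proof}

We call a rational curve $f$ \emph{transversal} if $\xi(f'(t))\neq0$ for some $t$ and some $\xi\in\wh{\Sigma}_{f(t)}$. The velocities at $0$ of the deformations of $f_0$ fixing $f_0(0)$ span the tangent space, so some of these deformations are transversal. \emph{From now on, $H$ denotes a component containing a transversal curve of least possible degree.} Lemma \ref{estimate} applies to it.

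\begin{prop}\label{zak}
\begin{enumerate}
\item For every $x\in M$ and every $\xi\in\wh{\Sigma}_x$, a general $f\in H_x$ satisfies $\xi(f'(0))\neq0$.
\item Let $f\in H^\circ$, $t\in\mb{P}^1$ and $x=f(t)$. For $\xi$ in a dense open subset of $\{\xi\in\wh{\Sigma}_x:\xi(f'(t))\neq0\}$, we have
\begin{align}\label{span}
p_*\mc{T}_\xi+P_{f,t}=T_xM.
\end{align}
\end{enumerate}
\end{prop}
\begin{proof}
(1) The variety of pairs $(f,\xi)$ with $f\in H$ and $\xi\in\wh{\Sigma}_{f(0)}$ is smooth over $\wh{\Sigma}$, with irreducible fibers. The function $\rho=\xi(f'(0))$ is not identically zero on it. Suppose that $\rho$ vanishes on the fiber over $\xi_0$. Pull the family back to a disc $\xi_s$ through $\xi_0$ over which $\rho\not\equiv0$, and let $a\geq1$ be the order of $\rho$ along the central fiber. By Lemma \ref{chain} (1), there is a section $f_s\in H^\circ$ along which $\rho$ has order exactly $a$.

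The derivatives of $\rho$ along the fibers are $O(s^a)$. The derivative in the direction of a section $\zeta$ of $f_s^*TM$ with $\zeta(0)=0$ is $\xi_s(\zeta'(0))$, and the vectors $\zeta'(0)$ fill $P_{f_s,0}$, whose dimension is constant. So the restriction of $\xi_s$ to $P_{f_s,0}$ is $O(s^a)$. In other words, $\xi_s-\eta_s(0)=O(s^a)$ for suitable $\eta_s\in N_{f_s}$. This contradicts Lemma \ref{estimate}.

(2) We may take $t=0$. By (\ref{vert}), the annihilator of $p_*\mc{T}_\xi$ is the space of vertical vectors in $\mc{T}_\xi^\perp=T_\xi\wh{\Sigma}$, which is $T_\xi\wh{\Sigma}_x$. So (\ref{span}) says that the projection $\wh{\Sigma}_x\to T_x^*M/N_f$ is an immersion at $\xi$. By generic smoothness, it suffices to show that its fibers are finite where $\xi(f'(0))\neq0$.

Suppose that $\xi(f'(0))\neq0$ and that $(\xi+N_f)\cap\wh{\Sigma}_x$ contains an algebraic curve. A branch of this curve at infinity has the form $\xi+s^{-a}\eta_s(0)$, with $a\geq1$, $\eta_s\in N_f$ and $\eta_0\neq0$. Since $\wh{\Sigma}$ is a closed cone in $\wh{Z}$, it contains the arc $\xi_s=s^a\xi+\eta_s(0)$. But $\xi_s(f'(0))=s^a\xi(f'(0))$, which contradicts Lemma \ref{estimate} for $f_s=f$.
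\end{proof}

\subsection{Construction of vector fields}

We now assume in addition that $G$ satisfies the null torsion assumption at a point $x_0$. By Proposition \ref{stratum}, $\wh{\Sigma}$ is coisotropic and $\mc{T}$ is its characteristic foliation. Since $\mc{T}\subset\mc{N}$, the function $G$ is constant on the leaves, and $R\notin\mc{T}$. Thus $\mc{T}$ descends to a foliation of $\Sigma$. The bundle $\wh{\Sigma}\to\Sigma$ has local holomorphic sections which send leaves to leaves; we call them \emph{flat}.

Let $2m$ be the codimension of $\mc{T}$ in $\wh{\Sigma}$. The form
\begin{align*}
\alpha=\theta\wedge\sigma^{m-1}=\frac{1}{m}\,i_R\sigma^m
\end{align*}
on $\wh{\Sigma}$ vanishes nowhere. It is basic for $\mc{T}$, is annihilated by $i_R$, and is homogeneous of degree $m$. Therefore
\begin{align*}
\nu=\sqrt{-1}\,G^{-m}\alpha\wedge\bar{\alpha}
\end{align*}
descends to $\Sigma$. Locally it is the pullback of a volume form on the space of leaves, which has dimension $2m-1$. In particular $d\nu=0$. This form will make up for the fact that the leaves are not known to be compact.

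Let $W$ be the fiber product of $\ev_2:\overline{\mc{M}}\to M$ and $p:\Sigma\to M$. It is a smooth proper stack, and $\ev_1:W\to M$ is smooth. For $f\in H$, let $f'(\infty)$ be the derivative in the coordinate $1/t$, and define
\begin{align}\label{defv}
v(f,\xi)=\xi(f'(\infty))\,f'(0),\qquad \xi\in\wh{\Sigma}_{f(\infty)}.
\end{align}
This expression does not change when $t$ is rescaled. So it defines a section of $\ev_1^*TM\otimes\mc{O}_Z(1)$ on the complement of the boundary in $W$.

\begin{lemma}\label{regular}
The section $v$ is holomorphic on all of $W$.
\end{lemma}
\begin{proof}
Since $W$ is smooth over $\overline{\mc{M}}$, it suffices to consider a general point of a boundary divisor, where the curve has two components. If both marked points lie on the same component, then the tensor $\p_t|_0\otimes\p_{1/t}|_\infty$ extends holomorphically, and so does $v$.

Otherwise, both components have positive degree by stability. The family of curves is given by $t_1^{-1}t_2^{-1}=\epsilon$, where $t_i=0$ is the $i$-th marked point and $\epsilon$ is a reduced equation of the divisor. With $t=t_1$ we have $1/t=\epsilon t_2$, so
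\begin{align*}
v=\frac{1}{\epsilon}\,\xi\Big(\frac{\p f}{\p t_2}\Big|_{t_2=0}\Big)\,\frac{\p f}{\p t_1}\Big|_{t_1=0}.
\end{align*}
For $\epsilon=0$, the second component has smaller degree than the curves in $H$, so it is not transversal. Hence $\xi(\p f/\p t_2|_{t_2=0})$ is divisible by $\epsilon$.
\end{proof}

\begin{prop}\label{field}
Let $x\in M$ be any point, and let $f\in H_x$ be general. Then there is a holomorphic vector field $V$ on a connected neighborhood $U$ of $x$ such that
\begin{enumerate}
\item the germ of $f$ at $0$ is, up to parametrization, an integral curve of $V$;
\item $\eta(V)$ is locally constant on $g^{-1}(U)$ for every rational curve $g$ and every $\eta\in N_g$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{chain} (1) and Proposition \ref{zak} (1), we have $f\in H^\circ$, and $f'(0)$ is not annihilated by $\wh{\Sigma}_x$. Since $\wh{\Sigma}\to M$ is a submersion, $f'(t_0)$ is not annihilated by $\wh{\Sigma}_{f(t_0)}$ for small $t_0\neq0$. We move such a $t_0$ to $\infty$ by a reparametrization fixing $0$. By Proposition \ref{zak} (2), there is $\xi\in\wh{\Sigma}_{f(\infty)}$ which satisfies (\ref{span}) and $\xi(f'(\infty))=1$.

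Let $\Lambda\subset\wh{\Sigma}$ be a small piece of the leaf through $\xi$, and consider the manifold
\begin{align*}
W_\Lambda=\{(f_1,\xi_1)\in H\times\Lambda: f_1(\infty)=p(\xi_1)\}.
\end{align*}
By (\ref{span}), the sections of $f^*TM$ whose value at $\infty$ lies in $p_*\mc{T}_\xi$ take all possible values at $0$. So the map $W_\Lambda\to M$, $(f_1,\xi_1)\mapsto f_1(0)$, is a submersion at $(f,\xi)$. Since $f'(0)\neq0$, it has a local section $\iota:U\to W_\Lambda$ with $\iota(f(t))=(f(\cdot+t),\xi)$ for small $t$. Put $V=v\circ\iota$. Translations do not change $f'(\infty)$, so $V(f(t))=f'(t)$. This proves (1).

For (2), let $W_g$ be the fiber product of $\ev_1:W\to M$ and $g:\mb{P}^1\to M$. It is a compact complex orbifold. At the points of $\iota(U)$, the map from $W$ to the product of $M$ and the local space of leaves of $\Sigma$ is a submersion. Hence $r=\dim W_g-2m\geq0$, and $W_g$ is submersive over the local space of leaves at the points $(\iota(g(t)),t)$.

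The pairing $\psi=\eta(v)$ is a holomorphic section of the pullback of $\mc{O}_Z(1)$ to $W_g$, by Lemma \ref{regular}. So $|\psi|^2/G$ is a smooth function on $W_g$. In the trivialization given by a flat section, $\psi$ is a holomorphic function and $G$ is a function on the space of leaves. Therefore
\begin{align*}
\p\bar{\p}\big(|\psi|^2/G\big)\wedge\nu=G^{-1}\,d\psi\wedge d\bar{\psi}\wedge\nu .
\end{align*}
Let $\omega$ be the pullback of a Fubini-Study form under a projective embedding of the coarse space of $W_g$. It is closed and semipositive, and it is positive on a dense open set. By Stokes' theorem,
\begin{align*}
0=\int_{W_g}\sqrt{-1}\p\bar{\p}\big(|\psi|^2/G\big)\wedge\nu\wedge\omega^r=\int_{W_g}G^{-1}\sqrt{-1}\,d\psi\wedge d\bar{\psi}\wedge\nu\wedge\omega^r .
\end{align*}
The last integrand is nonnegative. Where $\omega>0$, it is a positive multiple of $|d\psi\wedge\alpha|^2\omega^{r+2m}$. Hence $d\psi\wedge\alpha=0$ everywhere. So $\psi$ is locally constant on the fibers of the map to the space of leaves, wherever that map is a submersion. The curve $t\mapsto(\iota(g(t)),t)$ lies in one such fiber. For a flat section containing $\Lambda$, the restriction of $\psi$ to this curve is $\eta(V)$. This proves (2).
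\end{proof}

\begin{thm}\label{rho1}
Let $M$ be a Fano manifold of Picard number one with a semipositive $G$ satisfying the null torsion assumption at $x_0$. Then $M$ is a Hermitian symmetric space.
\end{thm}
\begin{proof}
We may assume that $M\not\cong\mb{P}^n$. Let $O$ be a closed orbit of the linear algebraic group $S=\Aut^0(M)$, and let $x\in O$. By Proposition \ref{field} and Corollary \ref{extend}, a general $f\in H_x$ is an integral curve, near $0$, of a global vector field. So its image lies in $O$, and by continuity this holds for all $f\in H_x$. Lemma \ref{chain} (2) gives $O=M$. Thus $M=S/P$, where $S$ is simple and the stabilizer $P$ of $x_0$ is a maximal parabolic subgroup.

Let $\mf{n}$ be the nilradical of the Lie algebra of $P$. The Killing form $\langle\cdot,\cdot\rangle$ identifies $T^*M$ with $S\times_P\mf{n}$, and the moment map $[s,\xi]\mapsto\mathrm{Ad}(s)\xi$ is proper. We claim that there are no roots $\beta_1,\beta_2$ of $\mf{n}$ such that
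\begin{align}\label{roots}
\beta_1+\beta_2\ \text{is a root},\qquad \beta_1-\beta_2\ \text{is not a root}.
\end{align}
Given such roots, take root vectors $\xi=e_{\beta_1+\beta_2}$ and $a_i=e_{-\beta_i}$. By (\ref{roots}), we have $\mathrm{Ad}(\exp(-ta_i))\xi=\xi-t[a_i,\xi]\in\mf{n}$. So the algebraic curves
\begin{align*}
t\mapsto[\exp(ta_i),\ \xi-t[a_i,\xi]],\qquad i=1,2,
\end{align*}
lie in the compact fiber of the moment map over $\xi$. By Lemma \ref{basic} (1), their velocities $u_i$ at $t=0$ lie in $\mc{N}_\xi$. The pullback of $\theta$ to $S\times\mf{n}$ is $\langle\xi,s^{-1}ds\rangle$, which gives
\begin{align*}
\sigma(u_1,u_2)=-\langle[a_1,\xi],a_2\rangle+\langle[a_2,\xi],a_1\rangle-\langle\xi,[a_1,a_2]\rangle=\langle\xi,[a_1,a_2]\rangle\neq0 .
\end{align*}
This contradicts the null torsion assumption, and the claim follows.

Suppose now that $M$ is not a Hermitian symmetric space. Then $\mf{n}$ is not abelian. Also $M$ is none of $B_l/P_l$, $C_l/P_1$, $G_2/P_1$, which are a spinor variety, a projective space and a hyperquadric. (We use Bourbaki's numbering.) In all remaining cases (\ref{roots}) has a solution:
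\begin{itemize}
\item in types $A$, $D$, $E$, any two roots of $\mf{n}$ whose sum is a root;
\item for $B_l/P_k$ and $C_l/P_k$ with $1<k<l$, the roots $\varepsilon_1-\varepsilon_l$ and $\varepsilon_2+\varepsilon_l$;
\item for $G_2/P_2$, the roots $\alpha_2$ and $3\alpha_1+\alpha_2$;
\item for $F_4/P_k$, the roots with coefficients $(1,1,2,0)$ and $(1,2,2,2)$ if $k\leq3$, and $(0,0,0,1)$ and $(1,2,3,1)$ if $k=4$.
\end{itemize}
This contradiction completes the proof.
\end{proof}

\subsection{Uniformization}

We first remove the restriction on the Picard number. We will use the following observation twice. Suppose that $M$, or a cover of $M$, is a product $M_1\times M_2$. For $x_2\in M_2$, extension by zero embeds $T^*M_1$ in the cotangent bundle along $M_1\times\{x_2\}$, compatibly with the symplectic forms. The restriction of $G$ is strongly pseudoconvex and semipositive, and its null vectors are null vectors of $G$. So the null torsion assumption at $(x_1,x_2)$ passes to $M_1$ at $x_1$.

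\begin{prop}\label{fano}
Let $M$ be a Fano manifold with a semipositive $G$ satisfying the null torsion assumption at $x_0$. Then $M$ is a Hermitian symmetric space of compact type.
\end{prop}
\begin{proof}
By Theorem \ref{rho1}, the observation above and induction, it suffices to show that $M$ is a nontrivial product when its Picard number is at least two. Choose a facet of the cone of curves and an extremal ray not contained in it. Let $\phi_i:M\to M_i$, $i=1,2$, be their contractions, which are smooth by Theorem \ref{DPS}. Let $T_i=\ker d\phi_i$, and let $E_i\subset Z$ be the projectivized annihilator of $T_i$.

The cone $\wh{E}_i$ is smooth and coisotropic. Its characteristic leaves are the fibers of $\wh{E}_i\to T^*M_i$. They are compact, and they project isomorphically to the fibers of $\phi_i$. So $E_1,E_2$ are admissible, and we apply Lemma \ref{equi} to this collection. Put $Y=E_1\cap E_2$, and let $Y'\subset Y$ be the locus where $(T\wh{E}_1)^\perp$ and $(T\wh{E}_2)^\perp$ are orthogonal to each other. If $I_i$ is the ideal of $\wh{E}_i$, then $\wh{Y}'$ is defined by $I_1$, $I_2$ and $\{I_1,I_2\}$. So $Y'$ is invariant. The null torsion assumption gives $Y'_{x_0}=Y_{x_0}$, and hence $Y'=Y$.

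Suppose that $Y\neq\emptyset$. Then $Y$ maps onto $M$, so $T_1+T_2$ has generic corank $c>0$. On the open set where its rank is maximal, let $\xi$ be a local nowhere vanishing holomorphic $1$-form annihilating it. For $u_i\in T_i$, let $\tilde{u}_i\in(T\wh{E}_i)^\perp$ be the lift of $u_i$ at the value of $\xi$. The vectors $\xi_*u_i-\tilde{u}_i$ are vertical, and each $\xi_*u_i$ is tangent to both $\wh{E}_1$ and $\wh{E}_2$. Therefore
\begin{align*}
0=\sigma(\xi_*u_1-\tilde{u}_1,\ \xi_*u_2-\tilde{u}_2)=d\xi(u_1,u_2)+\sigma(\tilde{u}_1,\tilde{u}_2)=d\xi(u_1,u_2),
\end{align*}
where the last equality holds because $Y'=Y$. So $T_1+T_2$ defines a foliation of codimension $c$. It contains $T_i$, and $\phi_i$ is smooth with connected fibers, so its conormal sheaf is pulled back from $M_i$ for both values of $i$. The determinant of this sheaf has degree zero on the facet and on the ray, so it is trivial. This contradicts $H^0(M,\Omega^c_M)=0$.

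Thus $Y=\emptyset$, that is, $T_1+T_2=TM$ everywhere. Then $(\phi_1,\phi_2):M\to M_1\times M_2$ is a submersion. It contracts no curve, so it is \'etale. The $M_i$ are rationally connected, hence simply connected, and $M\cong M_1\times M_2$.
\end{proof}

\begin{thm}\label{main}
A compact K\"ahler manifold $M$ admits a semipositive strongly pseudoconvex complex Finsler metric on $T^*M$ satisfying the null torsion assumption at some point if and only if it admits a K\"ahler metric whose universal cover is $\mb{C}^k\times N$, with $N$ a Hermitian symmetric space of compact type.
\end{thm}
\begin{proof}
A K\"ahler metric as in the statement has nonnegative holomorphic bisectional curvature and no torsion, so its dual is a Finsler metric of the required kind.

Conversely, let $G$ be given. We first show that $K_M^{-1}$ has a smooth metric with semipositive curvature. Let $M'\to M$ be the finite cover in Theorem \ref{DPS}. If its Albanese torus is a point, then $M'$ and $M$ are Fano, and there is nothing to prove. Otherwise $M'$ has a nowhere vanishing holomorphic $1$-form $\xi$, and the plurisubharmonic function $G(\xi)$ is constant. The vertical Levi form of $G$ along $\xi$ is a Hermitian metric $|\cdot|^2$ on $T^*M'$. For any local holomorphic $1$-form $\zeta$,
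\begin{align*}
|\zeta|^2=\lim_{\epsilon\to0}\frac{1}{2\pi\epsilon^2}\int_0^{2\pi}\big(G(\xi+\epsilon e^{\sqrt{-1}\varphi}\zeta)-G(\xi)\big)d\varphi
\end{align*}
is a locally uniform limit of plurisubharmonic functions. So this metric is Griffiths seminegative, and $K_{M'}^{-1}$ is semipositive. Averaging the weights over the sheets of $M'\to M$, we get the same for $K_M^{-1}$.

By Yau's theorem, $M$ has a K\"ahler metric with nonnegative Ricci curvature. By the Cheeger-Gromoll theorem, its universal cover splits holomorphically and isometrically as $\mb{C}^k\times N$, with $N$ compact and simply connected (see \cite{DPS2}). The factor $N$ inherits our hypotheses. It is Fano by Theorem \ref{DPS}, so it is a Hermitian symmetric space by Proposition \ref{fano}.

The deck transformations preserve the splitting, and they act on $N$ through a compact subgroup of $\Aut(N)$. By \cite{BM}, the K\"ahler-Einstein metrics of $N$ in the class $c_1(N)$ form a single orbit of $\Aut^0(N)$, and any compact group of automorphisms fixes one of them. This metric is symmetric, and its product with the flat metric descends to $M$.
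\end{proof}

\section{Applications}\label{sec3}

We now derive the two consequences of Theorem \ref{main} announced in the introduction.

\subsection{K\"ahler-Finsler metrics}

Let $F(z,v)$ be a complex Finsler metric on $TM$, with $F(z,\lambda v)=|\lambda|^2F(z,v)$. It is \emph{strongly convex} if its real Hessian in $v$ is positive definite for $v\neq0$. Latin subscripts of $F$ denote derivatives in $v$. The horizontal fields and the coefficients of the Chern-Finsler connection are
\begin{align*}
\delta_\alpha=\frac{\p}{\p z^\alpha}-F^{\bar{j}k}\frac{\p F_{\bar{j}}}{\p z^\alpha}\frac{\p}{\p v^k},\qquad \Gamma^k_{i\alpha}=F^{\bar{j}k}\delta_\alpha F_{i\bar{j}} .
\end{align*}
The metric is \emph{K\"ahler-Finsler} if $\Gamma^k_{i\alpha}=\Gamma^k_{\alpha i}$. By \cite{CS}, this is equivalent to the K\"ahler condition of \cite{AP}. It has \emph{nonnegative holomorphic bisectional curvature} if its Kobayashi curvature is semipositive, that is, if the Levi form of $F$ is seminegative on horizontal vectors.

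\begin{thm}\label{KF}
If a compact K\"ahler manifold $M$ admits a strongly convex K\"ahler-Finsler metric $F$ with nonnegative holomorphic bisectional curvature, then its universal cover is biholomorphic to $\mb{C}^k\times N$, where $N$ is a Hermitian symmetric space of compact type.
\end{thm}
\begin{proof}
The Legendre transform
\begin{align*}
G(z,\xi)=\max_v\big(2\,\mathrm{Re}\,\xi(v)-F(z,v)\big)
\end{align*}
is a smooth, strongly convex Finsler metric on $T^*M$, and the maximum is attained exactly when $\xi_i=F_i(z,v)$. We verify the hypotheses of Theorem \ref{main} for $G$.

Fix $(z_0,\xi_0)\in\wh{Z}$, and let $v_0$ be the maximizing vector. Choose a local holomorphic vector field $v(z)$ through $v_0$ whose graph is horizontal at $z_0$. The function
\begin{align*}
D(z,\xi)=G(z,\xi)-2\,\mathrm{Re}\,\xi(v(z))+F(z,v(z))
\end{align*}
is nonnegative, and it vanishes on the graph $\xi_i=F_i(z,v(z))$. By strong convexity, the kernel of its real Hessian at $(z_0,\xi_0)$ is the tangent space of this graph. At this point,
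\begin{align*}
\sqrt{-1}\p\bar{\p}G=\sqrt{-1}\p\bar{\p}D-\sqrt{-1}\p\bar{\p}\big(F(z,v(z))\big)\geq\sqrt{-1}\p\bar{\p}D\geq0 .
\end{align*}
So $G$ is semipositive. If $u=a^\alpha\p/\p z^\alpha+b_i\p/\p\xi_i$ lies in $\mc{N}$, then the Levi form of $D$ vanishes on $u$. Hence the real and imaginary parts of $u$ are tangent to the graph. Using $F_kF^{\bar{j}k}=\bar{v}^j$ and $\bar{v}^jF_{i\bar{j}}=F_i$, we obtain
\begin{align*}
b_i=a^\alpha\delta_\alpha F_i=F_k\Gamma^k_{i\alpha}a^\alpha .
\end{align*}
For two null vectors $u$ and $\tilde{u}$, it follows that
\begin{align*}
\sigma(u,\tilde{u})=b_i\tilde{a}^i-\tilde{b}_ia^i=F_k\big(\Gamma^k_{i\alpha}-\Gamma^k_{\alpha i}\big)a^\alpha\tilde{a}^i=0 .
\end{align*}
Thus $G$ satisfies the null torsion assumption.
\end{proof}

The proof shows that the K\"ahler-Finsler condition is needed over one point of $M$ only.

\subsection{The case of hyperquadrics}

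\begin{cor}\label{quadric}
Let $M$ be a compact K\"ahler manifold of dimension $n\geq2$, and let $G$ be a semipositive strongly pseudoconvex complex Finsler metric on $T^*M$. If $\dim\ker\Psi_\xi\leq1$ for all nonzero covectors $\xi$ at some point $x_0$, then $M\cong\mb{P}^n$ or $M\cong Q^n$.
\end{cor}
\begin{proof}
The null torsion assumption holds at $x_0$, so Theorem \ref{main} applies. If $M$ were not Fano, then by Theorem \ref{DPS} a finite cover would carry a nowhere vanishing holomorphic $1$-form. By Lemma \ref{basic} (1), its graph would give null spaces of dimension $n\geq2$ over every point. So $M$ is a Hermitian symmetric space of compact type.

If $M=M_1\times M_2$ is a nontrivial product, then a nonzero covector of one factor gives a compact submanifold of $\wh{Z}$ isomorphic to the other factor. Hence both factors are curves, and $M\cong\mb{P}^1\times\mb{P}^1=Q^2$.

If $M$ is irreducible, then the tangent vectors of the lines through a point span the tangent space, because the isotropy representation is irreducible. So the family $H$ in Proposition \ref{zak} consists of lines. Applying (\ref{span}) over $x_0$, we get $q_H\leq\dim\mc{T}_\xi\leq\dim\mc{N}_\xi\leq1$. Thus lines have anticanonical degree at least $n$, and $M$ has index at least $n$. By the theorem of Kobayashi and Ochiai \cite{KO}, $M$ is $\mb{P}^n$ or $Q^n$.
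\end{proof}

\end{document}
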